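# Square root growth of transverse dunes for arbitrary influx and initial relief

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations by Schwämmle and Herrmann indicate that transverse dunes behind an inlet grow like the square root of time. Here this law is proved, with its prefactors, in a faceted model which follows from their other two findings: Bagnold's law and a fixed dune shape. The height of face number $j$ is asymptotic to $c_j\sqrt{\kappa\Phi T}$, where $T$ is time, $\Phi$ the crest flux and $\kappa$ the aspect ratio. The constant $c_j$ is a ratio of Gamma functions and depends only on $j$ and the relative influx. The law holds for every influx below the crest flux and every initial dune train which is level on average, however irregular. The model is a Volterra lattice damped at its boundary, a case not covered by the known solutions of that lattice. Without an inlet, a small dune can cross the entire field without loss.

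## 1 Introduction

The growth of transverse dunes has been studied with continuum models (Momiji 2001; Schwämmle and Herrmann 2003), with phenomenological models of interacting dunes (Parteli and Herrmann 2003; Lee et al. 2005) and in flumes (Jarvis et al. 2022). The growth laws in these works come from numerical or experimental data. They leave open what fixes the prefactor, how it depends on the sand supply, and whether the initial relief is forgotten. This article answers these questions for a reduced model.

After a review of earlier results the model is set up. The growth law for constant influx is then stated, proved and compared with published simulations. Periodic fields and the passage of small dunes are treated last.

## 2 General aspects of dune growth

Schwämmle and Herrmann (2003), called SH below, simulated two dimensional dunes on a full sand bed. With constant influx, height and spacing increased like $\sqrt T$, with fitted rates. Spacing was linear in height, and for a given wind the dune velocities followed $\Phi/(h+C)$ with a single flux $\Phi$ and $C\lesssim1$ m. Later work described effects which lie outside this picture, such as the limit set by the atmospheric boundary layer (Andreotti et al. 2009) and the lateral instability of dunes on bedrock (Parteli et al. 2011).

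The model used here extends the equations of Katsuki et al. (2005) for two colliding triangular dunes to an infinite train with a common crest flux. Related cross sections are used by Niiya et al. (2010). The train turns out to be a modified Volterra lattice. I have not found this connection in the literature.

For zero influx the lattice is solvable by spectral methods (Kac and van Moerbeke 1975; Moser 1975). Adler and Shabat (2018) solved it for uniform initial data, and their asymptotics give the law below in that special case. They later reported numerical stability under small perturbations (Adler and Shabat 2019). Adler and Suleimanov (2026) described the whole decay wave of a stationary state, again with the zero boundary condition.

A positive influx destroys the conservation of the spectrum on which these solutions rest. The main new result is convergence to a self-similar state in this situation, for initial data which need not be close to uniform.

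## 3 The faceted dune model

**The profile:** The surface consists of straight faces $j=1,2,\dots$. Odd faces are windward and lie on the lines $h=A(x-X_j)$. Even faces are slip faces and lie on $h=-B(x-X_j)$. The slopes $A,B>0$ are fixed, and $\kappa=(1/A+1/B)^{-1}$. Faces $j$ and $j+1$ meet at elevation $(-1)^{j+1}\kappa(X_{j+1}-X_j)$, so face $j$ has height

$$H_j=\kappa\,(X_{j+1}-X_{j-1}).\tag{1}$$

**The sand flux:** The volume flux is $\Phi$ at each crest and zero in each trough, because slip faces trap all sand. Integrating $\partial_Th+\partial_xq=0$ over a face gives Bagnold's (1941) law, $dX_j/dT=\Phi/H_j$.

**The inlet:** The first face starts on a fixed line $X_0=\text{const}$ parallel to the slip faces. It receives the influx $q_{in}$, with $0\le q_{in}<\Phi$. Hence $dX_1/dT=\theta\Phi/H_1$, where

$$\theta=1-q_{in}/\Phi\in(0,1].$$

**The time evolution of the faces:** Put $t=\kappa\Phi T$ and let a prime denote $d/dt$. Then

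$$H_j'=u_{j+1}-u_{j-1},\qquad u_0=0,\quad u_1=\theta/H_1,\quad u_j=1/H_j\ \ (j\ge2).\tag{2}$$

With $v_j=u_ju_{j+1}$ and $\delta=(1-\theta)/\theta$ it follows that

$$\theta(\ln H_1)'=v_1,\qquad(\ln H_j)'=v_j-v_{j-1}\quad(j\ge2),\tag{3}$$

$$v_1'=-v_1(\delta v_1+v_2),\qquad v_j'=v_j(v_{j-1}-v_{j+1})\quad(j\ge2).\tag{4}$$

This is the Volterra lattice, with the influx appearing as the damping $\delta$.

**The initial relief:** It is only assumed that the heights are bounded below and that the bed is level on average:

$$\inf_jH_j(0)>0,\qquad\sum_{j\le n}(-1)^jH_j(0)=o\Big(\sum_{j\le n}H_j(0)\Big).\tag{5}$$

For example, independent identically distributed heights with finite mean and a positive lower bound satisfy (5) almost surely.

## 4 The dune field with constant sand influx

### 4.1 Time evolution

**Theorem.** *Let $0<\theta\le1$ and assume (5). Then (2) has a unique solution for all $t\ge0$ with $\sup_ju_j$ bounded on finite time intervals. For every fixed $j$,*

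$$\lim_{T\to\infty}\frac{H_j}{\sqrt{\kappa\Phi T}}=c_j,\tag{6}$$

*where*

$$c_1=\frac{2\,\Gamma(1+\frac\theta2)}{\Gamma(\frac{1+\theta}2)},\qquad c_j=\frac{\Gamma(\frac{\theta+j-1}2)}{\Gamma(\frac{\theta+j}2)}\quad(j\ge2).\tag{7}$$

Thus every dune grows without bound, although no two dunes ever merge. Since $\ln\Gamma$ is strictly convex, $c_1$ falls from $\sqrt\pi$ to $2/\sqrt\pi$ as the influx rises from $0$ towards $\Phi$. For the same reason $c_j$ decreases downwind for $j\ge2$, and $c_j\sim\sqrt{2/j}$.

The level condition cannot be dropped. Multiplying the odd heights by a constant $\Lambda$ and dividing the even ones by $\Lambda$ preserves (2). It tilts the bed and changes the prefactors by $\Lambda^{\pm1}$.

### 4.2 Derivation of the growth law

The heights are encoded in a continued fraction. This gives bounds of order $\sqrt t$, so that rescaled solutions have limits. An energy identity then shows that only one limit is possible. The rescaling argument follows the pattern of Kasahara's (1975) theorem on strings, and the identity is in the spirit of the sum rules for Jacobi matrices (Killip and Simon 2003). Neither result is needed as an input.

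Write $H=H_1$, $\beta=1-2\theta$ and $\gamma=\theta(1-\theta)$. The notation $f\lesssim g$ means $f\le\text{const}\cdot g$, and $f\asymp g$ means that both $f\lesssim g$ and $g\lesssim f$. Constants may depend on $\theta$, $j$ and the initial data.

**Step 1. Existence:** The equations for $(u_j)$ are polynomial, so they are locally uniquely solvable in $\ell^\infty$ and preserve positivity. Let $J$ be the Jacobi matrix with zero diagonal and off-diagonal entries $a_j=\sqrt{v_j}$. Equation (4) reads $J'=[\Omega,J]+D$. Here $\Omega$ is antisymmetric with $\Omega_{j,j+2}=-a_ja_{j+1}/2$, and $D$ has only the entries $D_{12}=D_{21}=-\delta a_1^3/2$.

The commutator generates an orthogonal conjugation, and $\|D\|\le-a_1'$. Hence $\|J(t)\|\le\|J(0)\|+a_1(0)$. The $v_j$ therefore stay uniformly bounded, and by (3) the solution is global.

**Step 2. The continued fraction:** A continued fraction $b_1+1/(b_2+\cdots)$ with positive entries converges if $\sum b_j=\infty$ (Seidel–Stern theorem; Wall 1948). For $z>0$ we may thus define

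$$Z_j=zH_j+\frac1{Z_{j+1}},\qquad Z=Z_1,\qquad Y=\frac1{Z_2}=Z-zH,$$

$$\psi=\frac{\theta zY}{H}=\cfrac{zv_1}{z+\cfrac{v_2}{z+\cfrac{v_3}{z+\cdots}}}.\tag{8}$$

A truncation of $\psi/(zv_1)$ is the first diagonal entry of $(z-iJ_1)^{-1}$, where $J_1$ is a finite Jacobi matrix with zero diagonal and entries $a_2,a_3,\dots$. The spectral theorem and passage to the limit give a positive measure $\nu_t$ on $[0,\infty)$ with

$$\psi=\int\frac{z^2\,d\nu_t(\lambda)}{z^2+\lambda^2},\qquad\int d\nu_t=v_1,\qquad\int\lambda^2d\nu_t=v_1v_2.\tag{9}$$

The moments survive the limit because the fourth moment is at most $v_1v_2(v_2+v_3)$.

To find the time dependence, truncate at an even index $N$ by setting $Z_N=zH_N$. For $j\ge2$ let

$$E_j=Z_j'-(zu_jZ_j^2-z^2Z_j-zu_{j-1}).$$

Substitution of (2) gives $E_N=zu_{N+1}$ and $E_j=-E_{j+1}/Z_{j+1}^2$. Since $Z_jZ_{j+1}\ge1+z^2/v_j$, we get $E_2\to0$ as $N\to\infty$, uniformly on finite time intervals. Integrating in time and passing to the limit yields $Y'=zu_1Y^2+z^2Y-zu_2$. Because $H'=u_2$, this is equivalent to each of

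$$Z'=z^2Y+\theta zY^2/H,\tag{10}$$

$$\psi'=\psi^2+(z^2-H'/H)\psi-z^2v_1.\tag{11}$$

**Step 3. The level bed:** Condition (5) implies that $Z(z,0)\to1$ as $z\downarrow0$.

To see this, lay intervals of lengths $zH_1(0),zH_2(0),\dots$ end to end on the half line $\ell\ge0$. Let $\omega$ be the indicator function of the odd intervals. Solve

$$\partial_\ell f_1=-\omega f_2,\qquad\partial_\ell f_2=-(1-\omega)f_1,$$

with $f_1/f_2=Z(z,0)$ and $f_1+f_2=1$ at $\ell=0$. Across the first interval $f_1/f_2$ falls from $Z_1$ to $1/Z_2$. Across the second, $f_2/f_1$ falls from $Z_2$ to $1/Z_3$, and so on. Both functions are therefore positive, nonincreasing and 1-Lipschitz.

By (5), $\omega$ tends weakly to $1/2$ as $z\downarrow0$. In any subsequential limit $f_1-f_2$ is then a multiple of $e^{\ell/2}$. Being bounded, it vanishes, which proves the claim.

**Step 4. Bounds of order $\sqrt t$:** Both $H$ and $Z$ increase with time. Fix $t$ and take $z=t^{-1/2}$. Either $zH(t)\ge Z(z,0)/2$, or $Y\ge Z/2$ throughout $[0,t]$. In the second case (10) gives $Z'\ge\theta zZ^2/(4H(t))$, and hence $1/Z(z,0)\ge\theta zt/(4H(t))$. By Step 3, both cases give $H\gtrsim\sqrt t$.

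Equation (10) also gives $Z'\le zZ^2/H$. For $W=1/Z$ and all $z>0$ this means

$$0\le W(z,0)-W(z,t)\lesssim z\sqrt t.\tag{12}$$

Choose $z$ as a small fixed multiple of $t^{-1/2}$. For large $t$ we obtain $zH\le Z\le2$. Thus $H\asymp\sqrt t$ for $t\ge1$.

For the other faces put $P_n=H_1^\theta H_2\cdots H_n$. By (3), $(\ln P_n)'=v_n$. So every $P_n$ increases, and

$$\frac1{P_n(t)}-\frac1{P_n(Lt)}=\int_t^{Lt}\frac{u_n}{P_{n+1}}\,dt'.$$

Suppose $H_1,\dots,H_n\asymp\sqrt t$. For a large fixed $L$ the left side is $\asymp1/P_n(t)$, while $\int_t^{Lt}u_n\,dt'\asymp\sqrt t$. Monotonicity of $P_{n+1}$ gives $P_{n+1}\asymp\sqrt t\,P_n$. By induction, $H_j\asymp\sqrt t$ for every $j$ and $t\ge1$.

**Step 5. Limit solutions:** The functions $H_j^L(t)=L^{-1/2}H_j(Lt)$ again solve (2). By Step 4 and the Arzelà–Ascoli theorem, they have subsequential limits as $L\to\infty$, locally uniformly in $t>0$ for each $j$. The set $\mathcal L$ of these limits is compact and invariant under rescaling. Each member solves (2) and has two properties.

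(a) $H_j\asymp\sqrt t$ for all $t>0$.

(b) For $z>0$ the solution of

$$W'=-z\big[\theta/H+\beta zW-(1-\theta)z^2HW^2\big],\qquad W(z,0)=1,\tag{13}$$

is positive for all $t$. The function $\psi=\theta z(1/W-zH)/H$ has a representation (9).

For (b), note that the differential equation in (13) is (10) rewritten. The functions $W(z/\sqrt L,Lt)$ solve it with coefficient $H^L$. They are bounded by their initial values, which tend to $1$. On finite intervals the coefficients converge and are dominated by a multiple of $t^{-1/2}$, so Gronwall's inequality gives convergence of the solutions. The limit is positive because $Z\le zH_1+1/(zH_2)$. The bound on the fourth moments carries (9) to the limit.

The same argument shows that $\psi$ depends continuously on the member of $\mathcal L$. Equations (10)–(12) remain valid for these solutions.

**Step 6. The self-similar solution:** The heights $H_j^*=c_j\sqrt t$ give $v_j=(\theta+j-1)/(2t)$. They satisfy (3), and hence (2). They also have property (b). Indeed, let

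$$M_a(y)=\int_0^\infty\tau^{a-1}e^{-\tau^2-2y\tau}d\tau,\qquad g=M_{\theta+1}/M_\theta.$$

Integration by parts gives $aM_a=2M_{a+2}+2yM_{a+1}$. Iterating this relation shows that $\psi^*=zg(z\sqrt t)/\sqrt t$ equals the fraction (8), which converges since $\sum c_j=\infty$. So $\psi^*$ has the form (9). Using $dM_a/dy=-2M_{a+1}$ we also get

$$dg/dy=2g^2+2yg-\theta,\qquad g(0)=\theta/c_1.\tag{14}$$

These are (11) and the initial condition in (13).

Conversely, suppose that a member of $\mathcal L$ has $H=c\sqrt t$. Then $\sqrt t\,\psi(1,t)$, as a function of $y=\sqrt t$, solves the differential equation in (14) with initial value $\theta/c$. By (9) it lies between $0$ and $\theta/(2y)$, as does $g$. Two distinct positive solutions separate at least like $e^{y^2}$, so $c=c_1$. Since $H_1$ determines all other heights through (2), this member is $H^*$.

It remains to prove that $H/\sqrt t$ is constant for every member of $\mathcal L$.

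For $\theta=1$, Equation (13) is linear. Boundedness of $W$ forces $z\int_0^\infty e^{-z^2t}H^{-1}dt=1$ for all $z>0$. Uniqueness of the Laplace transform gives $H=\sqrt{\pi t}$. From now on let $\theta<1$, so that $\gamma>0$.

**Step 7. Complex values of $z$:** Consider any solution with properties (a) and (b). There is an $\eta>0$ such that $\psi$ is holomorphic for $|\arg z|<\pi/2+\eta$, where

$$|\psi|\lesssim\frac{|z|}{\sqrt t},\qquad|\psi-v_1|\lesssim\frac1{|z|^2t^2}.\tag{15}$$

The Riccati equation (13) comes from a linear system with coefficients integrable in $t$ and polynomial in $z$. So $\psi$ is meromorphic in $z$, and it agrees with (9) for $\operatorname{Re}z>0$. Choose $\eta$ with $2\eta<\min(\sqrt\gamma,\pi/12)$.

For $z>0$ the first bound follows from (12) when $z\sqrt t$ is small, and from $\psi\le v_1\lesssim1/t$ otherwise. For $|\arg z|\le\pi/2-\eta$ we have $|z^2+\lambda^2|\asymp|z|^2+\lambda^2$, so (9) gives both bounds there.

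In the remaining directions write $z^2=-|z|^2e^{i\alpha}$ with $|\alpha|\le2\eta$. Put $r=\theta+\psi/z^2$ and $w=1/(Hr)=zW/\theta$. Then

$$r'=z^2(r^2+\beta r-\gamma)-\frac{H'}Hr,\qquad w'=-\frac{z^2}H\Big(1+\frac\beta r-\frac\gamma{r^2}\Big),\qquad w(0)=\frac z\theta.$$

The argument $\vartheta$ of $r$ obeys

$$\vartheta'=-|z|^2\Big[|r|\sin(\vartheta+\alpha)+\beta\sin\alpha+\frac\gamma{|r|}\sin(\vartheta-\alpha)\Big].$$

At $\vartheta=3\pi/4$ the bracket is at least $\sqrt\gamma-|\alpha|>0$, and at $\vartheta=-3\pi/4$ it is negative. Initially $|\vartheta|<3\pi/4$. Neither $r$ nor $w$ can reach zero from within this sector, since at zero their derivatives have argument $\alpha$. Hence $r$ remains finite and $|\vartheta|\le3\pi/4$ for all $t>0$.

In this sector $\mathcal N=\operatorname{Re}w+2|\operatorname{Im}w|\asymp|w|$. Whenever $H|w|=1/|r|$ is below a small constant, $|\arg w'|\le\pi/8$, and so $\mathcal N$ increases. As $H$ is increasing, it follows that $|w|\gtrsim\min(|z|,1/H)$. Equivalently,

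$$|r|\lesssim\max\big(1,\,1/(|z|\sqrt t)\big).$$

This proves (15) for $|z|^2t\le1$.

For $|z|^2t\ge1$ use $m=(r-\theta)/(r+1-\theta)$, which is bounded in the sector. It satisfies

$$m'=z^2m-\frac{H'}H(1-m)\big(\theta+(1-\theta)m\big)=z^2m-v_1+O(|m|/t).$$

Since $\operatorname{Re}z^2\le-|z|^2/2$, variation of constants on $[t/2,t]$ gives $|m|\lesssim1/(|z|^2t)$. By (4), $|v_1'|\lesssim t^{-2}$, so $e=z^2m-v_1$ obeys $e'=z^2e+O(t^{-2})$. A second variation of constants gives $|e|\lesssim1/(|z|^2t^2)$. Finally $\psi=z^2m+z^2m^2(r+1-\theta)$, which completes the proof of (15).

**Step 8. An energy identity:** Let $F=\int_0^t\psi\,dt'$ and $Q(\lambda)=\operatorname{Im}\psi(i\lambda,t)$ for $\lambda>0$. The imaginary part of (11) is linear in $Q$, and $H\psi\to\theta z$ as $t\to0$. Therefore

$$Q=\frac{\theta\lambda}H\exp\big(2\operatorname{Re}F(i\lambda,t)-\lambda^2t\big).$$

By (15), $\nu_t$ has no atom at zero, and Stieltjes inversion gives $d\nu_t=2Q\,d\lambda/(\pi\lambda)$. Green's formula and the Cauchy–Riemann equations now yield

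$$\begin{aligned}\frac1\pi\operatorname{Re}\iint_{\operatorname{Re}z>0}\partial_zF\,\overline{\partial_z\psi}\;dA&=\frac2\pi\int_0^\infty Q\,\partial_\lambda\operatorname{Re}F\,d\lambda\\&=\frac1\pi\int_0^\infty\Big(\partial_\lambda Q-\frac Q\lambda+2t\lambda Q\Big)d\lambda=tv_1v_2-\frac{v_1}2.\end{aligned}$$

The boundary terms at zero and infinity vanish by (15) and Cauchy's estimates.

Pass to the variables $s=\ln t$ and $\zeta=\ln z$, with $\xi=\operatorname{Re}\zeta$. On the strip $|\operatorname{Im}\zeta|\le\pi/2$ define

$$\phi_s(\zeta)=t\,z\,\partial_z\psi,\qquad\langle f,k\rangle=\frac1\pi\operatorname{Re}\iint f\,\bar k\;dA,\qquad\sigma(s)=\frac{tH'}H.$$

From (15) and Cauchy's estimates, and from $tv_1=\theta\sigma$,

$$|\phi_s|\lesssim e^{-|\xi+s/2|},\qquad\int_{-\infty}^\infty\phi_s\,d\xi=\theta\sigma.\tag{16}$$

Equation (4) gives $t^2v_1v_2=\theta\sigma-\theta\,\partial_s\sigma-\gamma\sigma^2$. After multiplication by $t$, the identity becomes

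$$\int_{-\infty}^s\langle\phi_s,\phi_{s'}\rangle\,ds'=G(s):=\frac\theta2\sigma-\theta\,\partial_s\sigma-\gamma\sigma^2.\tag{17}$$

For the self-similar solution, $\sigma=1/2$ and $\phi_s^*(\zeta)=\phi_0^*(\zeta+s/2)$. By (16), $\int_{-\infty}^\infty\phi_s^*\,ds$ is the constant function $\theta$.

**Step 9. Uniqueness of the limit:** Take a member of $\mathcal L$ and put

$$\chi_s=\phi_s-\phi_s^*,\qquad\varepsilon(s)=\sup_\zeta e^{|\xi+s/2|/2}|\chi_s(\zeta)|.$$

The function $\varepsilon$ is bounded. Consider the symmetric kernel

$$\Delta(s,s')=\langle\phi_s,\phi_{s'}\rangle-\langle\phi_s^*,\phi_{s'}^*\rangle=\langle\chi_s,\chi_{s'}\rangle+\langle\chi_s,\phi_{s'}^*\rangle+\langle\phi_s^*,\chi_{s'}\rangle.$$

By (16), each of the last three terms is bounded by a multiple of $(\varepsilon(s)+\varepsilon(s'))e^{-|s-s'|/4}$. Let $I=[-S,S]$, and let $R(S)$ be the integral of this expression over $s\in I$, $s'\notin I$. Then $R$ is bounded. Moreover $R(S)\to0$ if $\varepsilon(s)\to0$ as $s\to\pm\infty$.

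Subtract from (17) the same identity for $H^*$ and integrate over $I$:

$$\begin{aligned}\int_I(G-G^*)\,ds&=\frac12\iint_{I\times I}\Delta+O(R)\\&=\frac12\Big\|\int_I\chi_s\,ds\Big\|^2+\int_I\langle\chi_s,\theta\rangle\,ds+O(R).\end{aligned}$$

The squared norm is nonnegative, and $\langle\chi_s,\theta\rangle=\theta^2(\sigma-\frac12)$ by (16). On the other hand,

$$G-G^*=\big(\tfrac\theta2-\gamma\big)\big(\sigma-\tfrac12\big)-\theta\,\partial_s\sigma-\gamma\big(\sigma-\tfrac12\big)^2.$$

Using $\gamma+\theta^2=\theta$ and $\sigma-\frac12=\partial_s\ln(H/\sqrt t)$, we arrive at

$$\gamma\int_{-S}^S\big(\sigma-\tfrac12\big)^2ds\le-\Big[\frac\theta2\ln\frac H{\sqrt t}+\theta\sigma\Big]_{s=-S}^{s=S}+O(R(S)).\tag{18}$$

This inequality is used twice. First, its right side is bounded by property (a), so $\sigma-\frac12$ is square integrable. Since $\partial_s\sigma$ is bounded, $\sigma\to\frac12$ as $s\to\pm\infty$.

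Every limit of rescalings of our solution, as $L\to0$ or $L\to\infty$, therefore has $\sigma\equiv\frac12$. It belongs to $\mathcal L$, so it is $H^*$ by Step 6. By compactness the rescalings converge to $H^*$, and $H/\sqrt t\to c_1$ at both ends. The corresponding functions $\psi$ converge for $z>0$ by Step 5. By (15) and Vitali's theorem they converge locally uniformly in the whole sector. Together with (16) this gives $\varepsilon(s)\to0$ as $s\to\pm\infty$.

Now let $S\to\infty$ in (18) once more. The right side tends to zero, so $\sigma\equiv\frac12$. Hence $\mathcal L=\{H^*\}$, which is (6). ∎

### 4.3 Dune spacing and velocity

The distance between crests $n$ and $n+1$ is $d_n=H_{2n}/B+H_{2n+1}/A$. The theorem gives

$$d_n\sim\sqrt{b_nT},\qquad b_n=\kappa\Phi\Big(\frac{c_{2n}}B+\frac{c_{2n+1}}A\Big)^2,\qquad\frac{dX_j}{dT}\sim\frac1{c_j}\sqrt{\frac\Phi{\kappa T}}\quad(j\ge2).\tag{19}$$

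The modified law of SH replaces $H_j$ by $H_j+C$ in the velocities. The quantities $H_j+C$ then obey exactly (2). So (6) and (19) also hold for $C>0$, provided that no face shrinks to zero on the way.

Three comparisons with the published results of SH are possible.

- They observed slower growth of the first dune at larger influx, and slower growth further downwind. Equation (7) shows both trends, with the first dune measured from the inlet.
- Their spacing rates for two winds have the ratio $1.56\cdot10^{-4}/8.53\cdot10^{-5}\approx1.83$. Their independently fitted fluxes have the ratio $833.3/454.5\approx1.83$. This supports $b_n\propto\Phi$, although it does not test the $c_j$.
- They report dunes of 100 m after about 50 years. I read their flux $833.3$ as m² per year, since the printed unit m² s⁻¹ cannot be intended. With an assumed bulk density of 1650 kg m⁻³, their influx gives $\theta\approx0.61$ and $c_1\approx1.55$. For $\kappa$ between 0.05 and 0.15, the asymptotic law gives $H_1\approx70$–$120$ m at that time.

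There are also differences. In their simulations new dunes form at the inlet, which the model excludes. Their rates appear to level off downwind, whereas here $b_n\sim\Phi/(\kappa n)$.

## 5 Dune trains without an inlet

### 5.1 Time evolution with periodic boundary

Allow $C\ge0$ and put $K_j=H_j+C$. On a ring,

$$K_j'=1/K_{j+1}-1/K_{j-1}.\tag{20}$$

Both $\sum K_j$ and $\sum\ln K_j$ are constant, because their derivatives telescope. Let $\bar K$ be the mean of the $K_j$, and let $f(x)=x-1-\ln x\ge0$. Then $\mathcal E=\sum f(K_j/\bar K)$ is conserved.

A face can vanish only if $f(C/\bar K)\le\mathcal E$. If $C=0$, or if $\mathcal E<f(C/\bar K)$, all heights therefore stay between two positive constants and the number of dunes never changes.

The growth (6) is thus driven by the inlet. This is consistent with the much slower growth found by SH in periodic fields. The slow coarsening which they do observe from nearly regular states is not captured by the model.

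### 5.2 Can a small dune cross a field without loss?

Solitons of Volterra lattices are classical (Kac and van Moerbeke 1975; Wadati 1976), and (20) turns them into dune profiles. On an infinite train of height $H_\infty$, for any $k>0$,

$$H_j+C=(H_\infty+C)\,\frac{\cosh y_j+1}{\cosh y_j+\cosh k},\qquad y_j=kj-\frac{2t\sinh k}{(H_\infty+C)^2}.\tag{21}$$

Substitution into (20) reduces to the identity

$$(\cosh(y+k)+1)(\cosh(y-k)+1)=(\cosh y+\cosh k)^2.$$

The role of the small dune is handed from one dune to the next, as SH describe, and every face afterwards regains its original height. The least value of $H_j+C$ is $(H_\infty+C)/\cosh^2(k/2)$. For $C=0$, arbitrarily small dunes therefore pass without loss. For $C>0$ the passage is possible exactly when $\sinh^2(k/2)<H_\infty/C$. Otherwise the formula requires a face to shrink to zero.

## 6 Conclusions

In the faceted model, Bagnold's law and a fixed dune shape imply square root growth of height and spacing behind an inlet. The prefactors (7) are explicit for every influx below the crest flux, and they do not depend on the initial relief of a level bed. In terms of the Volterra lattice, the self-similar asymptotics known for the zero boundary condition extends to a damped boundary and to all data satisfying (5).

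The theorem concerns each fixed dune in the reduced model. It is not a proof for the continuum equations of SH. The ratios of the $c_j$ contain no free parameter once $q_{in}/\Phi$ is known, so a flume experiment with controlled sand feed could test them.
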